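\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite,hyperref}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\result}[2]{\medskip\noindent\textbf{Result #1.}\ \emph{#2}\medskip}

\begin{document}

\title{Multi-field constant roll inflation in supergravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We find all potentials which support constant roll inflation, for any
number of fields, any field space metric and any trajectory, and we give a
necessary and sufficient condition for a solution with a de Sitter limit to
be an attractor. We show that every analytic trajectory on every K\"ahler
manifold can be followed exactly in $N=1$ supergravity with a stabiliser
field, and can be made an attractor precisely when the roll parameter
satisfies $\eta<3/2$. For the two-field solution of Micu we obtain the
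superpotential in closed form. We also prove that the flux model which
motivated that solution has no constant roll regime, unless its potential
is constant.
\end{abstract}

\section{Introduction}

A model of inflation is more convincing if it comes from a theory of
particle physics, and supergravity is the natural place to look for one.
Such models have many scalar fields, a curved field space, and a potential
which is restricted by holomorphy. It is therefore not obvious that a
mechanism designed for one real field survives in this setting.

Constant roll inflation \cite{MMS,MSY,ASW} is a good test, because it is
exactly solvable. For one field the potential is fixed by the roll parameter
$\eta$, the data favour $\eta\approx-0.015$ \cite{MS,Mot}, and the solution
is not an attractor when $\eta>3/2$ \cite{MK,LMK}. Micu \cite{Micu} asked
whether this regime occurs in a string-inspired flux model, and constructed
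a two-field solution whose velocity makes a constant angle $\theta$ with the
coordinate axes. His potential still contains the time, which has to be
replaced by an unspecified function of the fields. Its stability was not
studied and no superpotential was found for it. Later, Guerrero et al.\
\cite{GRS} treated two canonical fields with separate roll rates. Mohammadi
et al.\ \cite{MAS} found time-independent potentials for a complex field
rolling at a constant angle, observed that large $\eta$ is again unstable,
and extended their approach to more fields.

In this note we make no Ansatz for the trajectory. Our main result is that
\emph{any} analytic curve on \emph{any} K\"ahler manifold is an exact
constant roll trajectory of an $N=1$ supergravity, and that supersymmetry
then supplies the masses which make it an attractor in the largest possible
range, $\eta<3/2$. We use the superpotentials $W=Sf(\Phi)$ of
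\cite{KYY,KLR}, where the inflaton moves along a geodesic selected by a
reflection symmetry. The new ingredient is that the turning of the
trajectory can also be prescribed, as part of the Cauchy data for $\log f$.
General potentials can alternatively be encoded in the K\"ahler metric of a
nilpotent field \cite{KLRY}. Here all superfields are unconstrained and the
K\"ahler potential is fixed in advance.

We proceed as follows. Section 2 gives the general constant roll potential.
In Section 3 we settle the question about the flux model of \cite{Micu}, in
the negative. Section 4 contains the attractor criterion and Section 5 the
supergravity construction. In Section 6 we carry out this construction
explicitly for the two-field solution of \cite{Micu}.

\section{Constant roll with many fields}

We consider $n$ real fields with kinetic term
$-\frac12G_{IJ}\partial\phi^I\partial\phi^J$ and potential $V$, in reduced
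Planck units. In a flat FRW background, with $v=|\dot\phi|$, the equations of
motion are
\begin{equation}\label{eom}
 3H^2=\tfrac12v^2+V\;,\qquad \dot H=-\tfrac12v^2\;,\qquad
 D_t\dot\phi+3H\dot\phi+\nabla V=0\;.
\end{equation}
As in \cite{Micu}, a constant roll solution is one with $H>0$, $v>0$ and
\begin{equation}\label{cr}
 \ddot H=-2\eta H\dot H\;,\qquad\text{that is}\qquad \dot v=-\eta Hv\;.
\end{equation}
Then $v\propto a^{-\eta}$ and $c=\dot H+\eta H^2$ is constant, so that
\begin{equation}\label{first}
 v^2=2(\eta H^2-c)\;,\qquad V=(3-\eta)H^2+c\;.
\end{equation}
Let $\sigma$ be the arc length, $\dot\sigma=v$, and let a prime denote
$d/d\sigma$. We obtain the single field relations \cite{MSY}
\begin{equation}\label{HJ}
 v=-2H'\;,\qquad H''=\tfrac12\eta H\;,\qquad
 V=V_1(\sigma)\equiv3H^2-2H'^2\;,
\end{equation}
which imply
\begin{equation}\label{Vder}
 V_1'=-(3-\eta)Hv\;,\qquad V_1''=(3-\eta)\big(\eta H^2+\tfrac12v^2\big)\;.
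\end{equation}

The solutions with $\eta\neq0$ and $c=\eta h^2$, $h>0$, will be called the
\emph{de Sitter branch}. It contains all solutions with $\eta<0$, and those
with $\eta>0$ and $c>0$. With $\omega=\sqrt{\eta/2}$, which may be imaginary,
\begin{equation}\label{dS}
 H=h\cosh\omega\sigma\;,\quad v^2=2\eta h^2\sinh^2\omega\sigma\;,\quad
 V_1=h^2(3\cosh^2\omega\sigma-\eta\sinh^2\omega\sigma)\;.
\end{equation}
The point $\sigma=0$ is approached as $t\to+\infty$ if $\eta>0$ and as
$t\to-\infty$ if $\eta<0$. We refer to this as the de Sitter limit. In it $v$
tends to zero exponentially and
\begin{equation}
 V_1''\;\to\;\mu\equiv\eta(3-\eta)h^2\le\tfrac94h^2\;.
\end{equation}

We now decompose the field equation along and across the trajectory, in the
usual way \cite{GWBM}. Let $\mathcal C$ be a curve with unit tangent $\tau$
and curvature vector $\kappa=D_\sigma\tau$. Its turn rate is
$\Omega=v|\kappa|$. Since $\dot\phi=v\tau$ and
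$D_t\dot\phi=-\eta Hv\tau+v^2\kappa$, equations \eqref{eom} require
\begin{equation}\label{jet}
 V=V_1\;,\qquad \nabla V=V_1'\,\tau-v^2\kappa\qquad\text{along }\mathcal C\;.
\end{equation}
Conversely, if \eqref{jet} holds for a solution of $H''=\eta H/2$, then
$\dot\sigma=-2H'$ solves \eqref{eom} and \eqref{cr}. Thus \eqref{jet} is
necessary and sufficient. Near an embedded curve we can use Fermi
coordinates $(\sigma,n^a)$, and by Taylor's theorem the general smooth
constant roll potential is
\begin{equation}\label{Vgen}
 V=V_1(\sigma)-v^2(\sigma)\,\kappa_a(\sigma)\,n^a+B_{ab}(\sigma,n)\,n^an^b\;,
\end{equation}
with arbitrary smooth $B_{ab}$. This elementary formula describes all the
freedom left open in \cite{Micu}. The harder questions are whether such a
potential can come from a superpotential, and whether the solution is stable.

\section{Constant roll from fluxes?}

The model proposed in \cite{Micu} has one field $T=\rho+i\chi$ with
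\begin{equation}\label{flux}
 K=-3\log(T+\bar T)\;,\qquad W=e_0+ieT+mT^2+im_0T^3\;,
\end{equation}
and real fluxes. The metric is $G=\frac32(d\rho^2+d\chi^2)/\rho^2$ and the
F-term potential is
\begin{gather}
 U=\frac{A_0+A_1\chi+A_2(\rho^2+\chi^2)}{\rho}\;,\\
 A_0=-e_0m-\tfrac13e^2\;,\quad A_1=3e_0m_0-\tfrac13em\;,\quad
 A_2=-em_0-\tfrac13m^2\;.\nonumber
\end{gather}
It was suggested there that one could obtain $\eta=1/3$ by adding a constant
to the potential, and smaller values by letting both fields move. We
therefore take $V=U+\Lambda$, with an arbitrary constant $\Lambda$, and allow
any trajectory.

Direct differentiation gives
\begin{equation}\label{Uid}
 \Hess U=\tfrac23\,U\,G\;,\qquad |\nabla U|^2=\tfrac23(U^2-\nu)\;,\qquad
 \nu=4A_0A_2-A_1^2\;.
\end{equation}
We also need a sign. The quadratic form
$\mathcal A(u,w)=A_0u^2+A_1uw+A_2w^2$ satisfies
\begin{equation}
 \mathcal A(3m_0,m)=-3A_2^2\;,\qquad \mathcal A(e,3e_0)=-3A_0^2\;,
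\end{equation}
so it is positive semidefinite only if it vanishes. For $\nu\ge0$ it must
then be negative semidefinite, which gives $U\le0$. Since $U^2\ge\nu$ by
\eqref{Uid},
\begin{equation}\label{sign}
 \nu\ge0\quad\Longrightarrow\quad U\le-\sqrt\nu\quad\text{everywhere}\;.
\end{equation}

Along any solution we have
$\ddot U+3H\dot U=\Hess U(\dot\phi,\dot\phi)-|\nabla U|^2$. On a constant
roll solution $U=(3-\eta)H^2+b$, where $b=c-\Lambda$. Using
$dH^2/dt=-Hv^2$, \eqref{cr}, \eqref{first} and \eqref{Uid}, this becomes
\begin{equation}\label{poly}
 (3-\eta)\,v^2\big[3(\eta-1)H^2-c\big]=\tfrac23\big[Uv^2-U^2+\nu\big]\;.
\end{equation}
Both sides are polynomials in $H^2$. As $H$ is strictly decreasing, their
coefficients must agree. The coefficient of $H^4$ gives
\begin{equation}
 (3-\eta)(\eta-1)(3\eta-1)=0\;,
\end{equation}
and the other two coefficients give
\begin{equation}
\begin{array}{llll}
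 \eta=\tfrac13:\quad & b=-4c\;,\quad & \nu=16c^2\;,\quad & U=\tfrac83H^2-4c\;,\\[3pt]
 \eta=1: & b=c\;, & \nu=9c^2\;, & U=2H^2+c\;,\\[3pt]
 \eta=3: & b=0\;, & \nu=0\;, & U=0\;.
\end{array}
\end{equation}
In the first two cases $\nu\ge0$ and $U+\sqrt\nu>0$, which contradicts
\eqref{sign}. In the last case $U$ and $\nabla U$ both vanish on the
trajectory, and this forces $A_0=A_1=A_2=0$. We have shown the following.

\result{1}{For any real fluxes and any added constant, the model
\eqref{flux} has no constant roll solution, even on a short time interval,
unless its potential is constant.}

\section{Constant roll attractors}

We return to a general model and consider a solution on the de Sitter
branch. We assume that in the de Sitter limit it tends to a point $p$ near
which $G$ and $V$ are smooth. The remaining length is finite, so this is
automatic for a smooth model on a complete field space. We work on a
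half-line of times which includes the limit, and we write all tensors in an
orthonormal frame which is parallel along the trajectory. The matrix
$M(t)=\Hess V$ satisfies $\dot M=O(v)$, and it tends to the Hessian $M_p$ at
$p$.

We first look at the turning. Differentiating the field equation in
\eqref{eom} and using \eqref{cr} and \eqref{Vder} we find
\begin{equation}\label{tau}
 \ddot\tau+(3-2\eta)H\dot\tau+(M-V_1'')\tau=0\;.
\end{equation}
Since $|\tau|=1$ and $|\dot\tau|=\Omega$, the product with $\tau$ gives
\begin{equation}\label{Om}
 \Omega^2=\tau\cdot M\tau-V_1''\;.
\end{equation}
Hence $\Omega$ is bounded, $|\nabla V|=O(v)$ by \eqref{jet}, and $p$ is a
critical point with $V(p)=3h^2$. Next we differentiate \eqref{Om} and
eliminate $\dot\tau\cdot M\tau$ by means of the product of \eqref{tau} with
$\dot\tau$. The result is
\begin{equation}\label{Omdot}
 \frac{d\Omega^2}{dt}+(3-2\eta)H\Omega^2
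 =\frac12\Big(\tau\cdot\dot M\tau-\frac{dV_1''}{dt}\Big)=O(v)\;.
\end{equation}
Suppose that $\eta<3/2$, and integrate \eqref{Omdot} with the integrating
factor $a^{3-2\eta}$. For $\eta>0$ we start at a finite time. For $\eta<0$ we
start at $t=-\infty$, where the boundary term vanishes because $\Omega$ is
bounded. In both cases $\Omega\to0$ exponentially, so $\tau$ has a limit
$\tau_p$. By \eqref{tau}, $\ddot\tau$ then has a limit too, and this must be
zero because $\dot\tau\to0$. Therefore
\begin{equation}\label{eig}
 M_p\tau_p=\mu\,\tau_p\qquad(\eta<3/2)\;.
\end{equation}

A homogeneous perturbation $Q=\delta\phi$ obeys
\begin{gather}
 \ddot Q+3H\dot Q+MQ+R(Q,\dot\phi)\dot\phi+3\,\delta H\,\dot\phi=0\;,
 \label{lin}\\
 6H\delta H=\dot\phi\cdot\dot Q+\nabla V\cdot Q\;,\qquad
 \delta\dot H=-\dot\phi\cdot\dot Q\;,\label{linH}
\end{gather}
where $R$ is the curvature of $G$. The background velocity itself grows or
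decays, so $Q$ has to be compared with $v$. We set $Y=Q/v$ and
$\xi=(Y,\dot Y)$. A shift of the time origin gives the solution
$\xi_0=(\tau,\dot\tau)$. Let $d(t)$ be the distance from $\xi(t)$ to the line
spanned by $\xi_0(t)$. We call the solution an \emph{attractor} if there are
constants $C,\lambda>0$ such that all perturbations satisfy
\begin{equation}\label{att}
 d(t)\le C\,e^{-\lambda(t-t_0)}\,d(t_0)\qquad\text{for all } t\ge t_0
\end{equation}
on our half-line. This definition controls the displacement in every
direction of field space. A different notion, based on the total entropy
perturbation, is discussed in \cite{ACGI}.

Consider the combination $E=\delta H+\frac12\dot\phi\cdot Q$, which is
familiar from the theory of long wavelength perturbations \cite{ST}. From
\eqref{eom} and \eqref{linH} we get $\dot E=-3HE$, so $E\propto a^{-3}$. As a
linear function of $\xi$, $E$ has norm $O(v^2)$ and vanishes on $\xi_0$.
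Hence $|E|\le\text{const}\cdot v^2d$. A perturbation which starts with $Q=0$,
$\dot Q=\tau$ has $E\neq0$, and for it
\begin{equation}
 d\;\ge\;\text{const}\cdot a^{-3}v^{-2}\;\propto\;a^{2\eta-3}\;.
\end{equation}
This rules out \eqref{att} for $\eta\ge3/2$, whatever the number of fields,
the metric or the turn rate.

Now let $\eta<3/2$. The last two terms in \eqref{lin} have coefficients
$O(v^2)$. The linear system for $\xi$ therefore converges, in the de Sitter
limit, to
\begin{equation}\label{limit}
 \ddot Y+(3-2\eta)h\dot Y+(M_p-\mu)Y=0\;,
\end{equation}
while $\xi_0\to(\tau_p,0)$. Near the limit we can write
$\xi=s(t)\xi_0+\xi_\perp$, with $\xi_\perp$ in the fixed hyperplane
$\tau_p\cdot Y=0$. The norm of $\xi_\perp$ is comparable to $d$. Since
$\xi_0$ is a solution, $\xi_\perp$ obeys a closed linear system, whose matrix
tends to that of \eqref{limit} on the quotient by $(\tau_p,0)$. The
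eigenvalues of this limit are $-(3-2\eta)h$ and the roots of
\begin{equation}\label{roots}
 z^2+(3-2\eta)hz+m_i^2-\mu=0\;,
\end{equation}
where $m_i^2$ are the $n-1$ eigenvalues of $M_p$ orthogonal to $\tau_p$. They
all have negative real part exactly when every $m_i^2>\mu$.

If this is the case, a quadratic Lyapunov function of the limiting system
also works for the exact one near the limit. This proves \eqref{att}, since
the remaining finite time interval only changes $C$. Conversely, the
propagator from $t_0$ to $t_0+t$ converges to that of the limiting system as
$t_0$ goes to the de Sitter limit. So \eqref{att} forces the limiting system
to decay. We arrive at the following criterion.

\result{2}{A constant roll solution on the de Sitter branch is an attractor
if and only if $\eta<3/2$ and $\eta(3-\eta)h^2$ is the lowest eigenvalue of
the Hessian of $V$ at $p$ and is simple.}

For $0<\eta<3/2$ there is also a nonlinear statement. We use the theorem on
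the non-leading manifold \cite[Ch.~2]{SSTC}. It says that if an equilibrium
of a smooth flow has a simple real eigenvalue $z_1<0$, and all other
eigenvalues have smaller real part, then every nearby orbit outside a smooth
invariant hypersurface tends to the equilibrium along the eigenvector of
$z_1$. At $(p,\dot\phi=0)$ the eigenvalues solve $z^2+3hz+m^2=0$, with $m^2$
an eigenvalue of $M_p$. Under the conditions of Result 2 the theorem applies
with $z_1=-\eta h$. Thus almost every solution which tends to $p$ has
\begin{equation}\label{nonlin}
 -\frac{\dot v}{Hv}=3+\frac{\nabla V\cdot\dot\phi}{Hv^2}
 \;\longrightarrow\;3-\frac{\mu}{\eta h^2}=\eta\;.
\end{equation}

\section{Constant roll inflation in supergravity}

Let us first see why changing $W(T)$ in \eqref{flux} is not enough. For
$K=-3\log(T+\bar T)$ and any $W(T)$, the two squared masses at a critical
point with $V>0$ have average $-\frac23V$ \cite{GS,Covi}. At $p$ they are
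therefore $\mu$ and $-4h^2-\mu$. Result 2 then requires $\mu<-2h^2$, that is
$\eta<(3-\sqrt{17})/2\approx-0.56$, which is far from the observed value.

We therefore add a stabiliser field $S$. Let $K(\Phi,\bar\Phi)$ be any real
analytic K\"ahler potential on a domain in $\mathbb C^\ell$, with metric
$G=2K_{i\bar\jmath}\,d\Phi^id\bar\Phi^{\bar\jmath}$, and take
\begin{equation}\label{sugra}
 K_{\rm tot}=K+S\bar S-\zeta(S\bar S)^2\;,\qquad W=Sf(\Phi)\;,\qquad
 \zeta\ge\tfrac14\;.
\end{equation}
The phase symmetry of $S$ makes $S=0$ a consistent truncation. Expanding the
F-term potential around it gives, as in \cite{KLR},
\begin{equation}\label{VS}
 V_{\rm tot}=V+\Big(4\zeta V+\frac{|\nabla V|^2}{2V}\Big)|S|^2+O(|S|^4)\;,
 \qquad V=e^K|f|^2\;.
\end{equation}

Let $\mathcal C$ be any embedded real analytic arc $\Phi=\Gamma(\sigma)$,
with $\sigma$ in a compact interval $I$. Let $H(\sigma)$ solve
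$H''=\eta H/2$, with $V_1>0$ on $I$. The last condition means
$\epsilon\equiv v^2/2H^2<3$, so it holds throughout inflation. Writing
$f=e^F$ and $u=\log V=K+F+\bar F$, condition \eqref{jet} becomes
\begin{equation}\label{theta}
 u=\log V_1\;,\qquad
 du=\vartheta\equiv\frac{G(V_1'\tau-v^2\kappa,\;\cdot\;)}{V_1}
 \qquad\text{along }\mathcal C\;.
\end{equation}

To solve this, choose analytic vectors $e_a(\sigma)$, $a=1,\dots,\ell-1$,
which span the complex orthogonal complement of $\tau$. They can be obtained
by parallel transport in the complex normal bundle. Continue $\Gamma$ and
$e_a$ to complex values $z$ of $\sigma$, and set
\begin{equation}
 \Phi=\Gamma(z)+w^ae_a(z)\;.
\end{equation}
This map is injective and has invertible Jacobian on the compact set
$I\times\{0\}$. So $(z,w^a)$ are holomorphic coordinates near $\mathcal C$.
Let $\vartheta_z$, $\vartheta_a$ be the coefficients of $dz$, $dw^a$ in
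$\vartheta$. The functions
\begin{equation}\label{cauchy}
 F_0'(\sigma)=\vartheta_z-\partial_zK\;,\qquad
 F_a(\sigma)=\vartheta_a-\partial_aK\;,
\end{equation}
evaluated on $\mathcal C$, are analytic in $\sigma$ and extend to complex
$z$. For any constants $\beta_{ab}=\beta_{ba}$, the holomorphic function
\begin{equation}\label{F}
 F=F_0(z)+w^aF_a(z)+\tfrac12\beta_{ab}w^aw^b
\end{equation}
gives $du=\vartheta$ along $\mathcal C$. Since
$\vartheta(\tau)=(\log V_1)'$, the difference $u-\log V_1$ is constant on
$\mathcal C$, and we remove it with the integration constant in $F_0$. Thus
$\mathcal C$ is an exact constant roll trajectory. For $\ell=1$, equations
\eqref{cauchy} are also necessary, so $f$ is unique up to a constant phase.

Now suppose that $H$ is on the de Sitter branch and that $0\in I$. Then
$\nabla V=0$ at $p=\Gamma(0)$. Differentiating \eqref{jet} at $\sigma=0$,
where $v^2=O(\sigma^2)$, gives $M_p\tau=\mu\tau$. Because
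$u_{i\bar\jmath}=K_{i\bar\jmath}$, the Hessian has the form
\begin{equation}\label{hess}
 M_p=3h^2\,(G+\re\mathcal B)\;,\qquad
 \mathcal B=2\nabla_i\nabla_ju\;d\Phi^id\Phi^j\;,
\end{equation}
with $\mathcal B$ complex bilinear. The eigenvalue equation says that
\begin{equation}
 3h^2\big(1+\mathcal B(\tau,\tau)\big)=\mu\;,\qquad \mathcal B(\tau,e_a)=0\;,
\end{equation}
as one sees by testing it against $\tau$, $i\tau$, $e_a$ and $ie_a$. Hence
$i\tau$ is an eigenvector with eigenvalue $6h^2-\mu$. The components
$\mathcal B(e_a,e_b)$ can be set to zero by the choice of $\beta_{ab}$.
Including $S$, the spectrum at $p$ is then
\begin{equation}\label{spec}
 \mu\;,\qquad 6h^2-\mu\;,\qquad 3h^2\ \ (2\ell-2\text{ times})\;,\qquad
 12\zeta h^2\ \ (\text{twice})\;.
\end{equation}
It does not depend on the K\"ahler potential or on the curve. Since
$\mu\le9h^2/4$, the first eigenvalue is simple and is the lowest. Together
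with Result 2 this gives our main statement.

\result{3}{Let $K$ be any real analytic K\"ahler potential, $\mathcal C$ any
compact embedded analytic arc and $\eta$ any real number. Every constant roll
history with $V_1>0$ on $\mathcal C$ is realised exactly along $\mathcal C$
in the supergravity \eqref{sugra}, with $f$ holomorphic near $\mathcal C$. On
the de Sitter branch, with $p\in\mathcal C$, the function $f$ can be chosen
so that the solution is an attractor with respect to all $2\ell+2$ real
fields whenever $\eta<3/2$. For $\eta\ge3/2$ no model can achieve this.}

For $\ell=1$ we can also find the entropy mass along the whole trajectory.
Let $V_{nn}$ be the Hessian in the normal direction and $\mathcal K$ the
Gaussian curvature of $G$. The super-horizon mass is
$m_{\rm eff}^2=V_{nn}+3\Omega^2+\mathcal Kv^2$ \cite{AGHPP}. From
$\Delta u=2$ we have $\Delta V=2V+|\nabla V|^2/V$. Subtracting the tangential
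part \eqref{Om} gives
\begin{equation}\label{Vnn}
 V_{nn}=2V_1+\frac{V_1'^2}{V_1}-V_1''-\Big(1-\frac{v^2}{V_1}\Big)\Omega^2\;,
\end{equation}
and with \eqref{Vder} and $V_1=(3-\epsilon)H^2$ we find
\begin{equation}\label{meff}
 \frac{m_{\rm eff}^2}{H^2}=2(3-\epsilon)+\frac{2\epsilon(3-\eta)^2}{3-\epsilon}
 -(3-\eta)(\eta+\epsilon)+2\mathcal K\epsilon
 +\frac{6}{3-\epsilon}\,\frac{\Omega^2}{H^2}\;.
\end{equation}
During inflation $v^2<V_1$. A fast turn therefore makes $V_{nn}$ negative
while it increases $m_{\rm eff}^2$. This agrees with the stable but tachyonic
rapid-turn examples of \cite{ACPRZ}.

For $K=-3\log(T+\bar T)$ we have $\mathcal K=-2/3$. Replacing $1/(3-\epsilon)$
by $1/3$ in \eqref{meff} gives a lower bound which is linear in $\epsilon$.
Apart from the term $2\Omega^2/H^2$, it equals $6-3\eta+\eta^2$ at
$\epsilon=0$ and $\frac{17}3-6\eta+\frac53\eta^2$ at $\epsilon=1$. So on
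every trajectory, and throughout inflation,
\begin{equation}
 m_{\rm eff}^2\ge\tfrac5{12}H^2+2\Omega^2\quad(\eta\le\tfrac32)\;,\qquad
 m_{\rm eff}^2\ge\tfrac{17}3H^2+2\Omega^2\quad(\eta\le0)\;.
\end{equation}

\section{The two-field solution in closed form}

We now take $K=-3\log(T+\bar T)$ and the constant angle Ansatz of
\cite{Micu}. It means that $T$ moves on a straight line. After a shift of
$\chi$, this is the ray $\arg T=\alpha$, where $|\alpha|<\pi/2$ and
$\cos\alpha=|\sin\theta|$. The ray is a geodesic only for $\alpha=0$. We place
$p$ at $|T|=1$ and use the coordinate $z=x+iy=\log T-i\alpha$, so that
\begin{equation}
 G=\frac32\,\frac{dx^2+dy^2}{\cos^2(\alpha+y)}\;.
\end{equation}
On the ray $y=0$ we have $\omega\sigma=qx$ with
$q=\sqrt{3\eta}/(2\cos\alpha)$. The $y$ equation of motion shows that
\eqref{jet} amounts to
\begin{equation}\label{raycond}
 V=V_1\;,\qquad \partial_yV=v^2\tan\alpha\qquad\text{at }y=0\;.
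\end{equation}

For $\eta<3$, $\eta\ne0$, define
\begin{equation}
 P_\pm=\cosh qz\pm\sqrt{\frac\eta3}\,\sinh qz\;,\qquad
 \beta=\frac{2\sin\alpha}{3-\eta}\;,\qquad
 \gamma=\frac{9-5\eta}{3-\eta}\tan\alpha\;.
\end{equation}
The functions $P_\pm$ are real on the ray for both signs of $\eta$. The
superpotential is
\begin{equation}\label{Wexp}
 W=\sqrt3\,h\,S\,(2T\cos\alpha)^{3/2}\,e^{i\gamma z/2}\,
 P_+^{(1+i\beta)/2}\,P_-^{(1-i\beta)/2}\;.
\end{equation}
At $S=0$ it gives the time-independent two-field potential
\begin{equation}\label{Vexp}
 V=\frac{3h^2\cos^3\alpha}{\cos^3(\alpha+y)}\,e^{\re g}\;,\qquad
 g=i\gamma z+(1+i\beta)\log P_++(1-i\beta)\log P_-\;.
\end{equation}
Let us check \eqref{raycond}. On the ray $V=3h^2P_+P_-=V_1$ by \eqref{dS}.
Moreover $P_-\partial_zP_+-P_+\partial_zP_-=\eta/\cos\alpha$, and so
\begin{equation}
 \partial_yV=V_1(3\tan\alpha-\gamma)-\frac{3h^2\eta\beta}{\cos\alpha}
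 =\frac{2\eta\tan\alpha}{3-\eta}\,(V_1-3h^2)=v^2\tan\alpha\;,
\end{equation}
as required. By the uniqueness for $\ell=1$ this is the model of Result 3, so
the solution is an attractor for all $\eta<3/2$ and all $\alpha$.

For $\eta<0$ the zeros of $P_\pm$ lie on the ray, at the points where
$V_1=0$. Then $W$ is holomorphic on the strip $|x|<x_*$ bounded by the first
such points. This strip contains the entire inflationary stage, for instance
for $\eta\approx-0.015$. For $\eta>0$ we have
$P_\pm=\cosh(qz\pm\psi)/\cosh\psi$ with $\tanh\psi=\sqrt{\eta/3}$, and the
zeros have $|y|\ge\pi/2q$. Since $|y|<\pi$ on the half-plane $\rho>0$, the
superpotential is holomorphic everywhere on it if $q\le1/2$. The value
$q=1/2$ is exactly the relation $\eta=\frac13\sin^2\theta$ proposed in
\cite{Micu}.

For $\eta>0$ and $q\le1/4$ the attraction is global on $S=0$. In this range
$|2qy|<\pi/2$, and $V$ is bounded below by a positive multiple of
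$\cosh^2qx/\cos^3(\alpha+y)$. Its sublevel sets are therefore compact. To
find the critical points, put $s=\beta\sinh2\psi$. As $\eta\le1/12$, we have
$|s|=8q|\sin\alpha|\cos\alpha/(3-\eta)^2<1$. From
\begin{equation}
 \partial_zg=i\gamma+2q\,\frac{\sinh2qz+is}{\cosh2qz+\cosh2\psi}
\end{equation}
we obtain
\begin{equation}
 \partial_x\log V=2q\sinh2qx\;
 \frac{\cosh2qx+\cosh2\psi\cos2qy+s\sin2qy}{|\cosh2qz+\cosh2\psi|^2}\;.
\end{equation}
The fraction is positive, so a critical point must have $x=0$. On this line
\begin{equation}
 \partial_y^2\log V=\frac3{\cos^2(\alpha+y)}
 -4q^2\,\frac{1+\cosh2\psi\cos2qy+s\sin2qy}{(\cos2qy+\cosh2\psi)^2}
 \ge3-8q^2>0\;.
\end{equation}
Hence $p$ is the only critical point. The energy $\frac12v^2+V$ decreases at
the rate $3Hv^2$ and has compact sublevel sets, so by LaSalle's invariance
principle every expanding solution tends to $p$. We can then apply
\eqref{nonlin}.

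\result{4}{For $\eta<3$, $\eta\neq0$, and every angle, the superpotential
\eqref{Wexp} realises the two-field constant roll solution exactly, and this
solution is an attractor if $\eta<3/2$. If $0<\eta\le\frac1{12}\cos^2\alpha$,
the roll rate tends to $\eta$ for almost every expanding solution with $S=0$,
however large the initial values of $T$ and $\dot T$.}

\section{Conclusions}

We have described multi-field constant roll inflation without an Ansatz. The
potential is fixed to first order around the trajectory. On the de Sitter
branch, stability depends only on $\eta$ and on the Hessian at one point, and
the single field threshold $\eta=3/2$ cannot be improved by adding fields,
curvature or turning.

The cubic flux model of \cite{Micu} does not admit constant roll, and with
its K\"ahler potential no superpotential $W(T)$ gives an attractor with a de
Sitter limit and small $|\eta|$. One stabiliser field removes both
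obstructions, for every K\"ahler potential and every analytic trajectory. The
transverse masses \eqref{spec} are then large enough in the whole range
$\eta<3/2$.

Some questions remain open. The superpotential is designed for the chosen
trajectory, in general it is defined only near that trajectory, and we have
not derived it from a string compactification. The attractor criterion does
not cover the solutions with $\eta\ge0$ and $c\le0$, which have no de Sitter
limit. Finally, we have not computed the power spectra or modelled the exit
from inflation.

\end{document}
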